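\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sect}[1]{\bigbreak\centerline{\S~#1.}\nobreak\bigskip}

\begin{document}

\begin{center}
{\Large\bf Consecutive primes form exponentially many patterns of residues
to every modulus with at least four reduced classes.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

MSC-Class: 11N05; 11N13; 11N36; 37B10

\bigskip

If the primes $p_1<p_2<\cdots$ are replaced by their residues modulo $q$, they
spell an infinite word. Dirichlet's theorem says that every reduced class is a
letter of this word infinitely often. Tables suggest, and the prime $k$-tuples
conjecture predicts, that the same is true of every finite succession of
reduced classes; see \cite{LOS}. Call a word $a_1\ldots a_m$ \emph{recurrent}
if, for infinitely many $n$,
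\[ p_{n+1}\equiv a_1,\quad p_{n+2}\equiv a_2,\quad\ldots,\quad
   p_{n+m}\equiv a_m \pmod q. \]
Let $\A$ be any set of $r\ge1$ reduced classes modulo $q$, and let $N(m)$ be the
number of recurrent words of length $m$ with letters in $\A$. The prediction is
$N(m)=r^m$. We prove the following two statements.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $q$, $\A$ and $m$,}
\[ N(m)\ge\Bigl(\frac{r}{15\log 2r}\Bigr)^m. \]

\noindent\textbf{Theorem 2.} \emph{There is an absolute constant $c>0$ such that
$N(m)\ge r^{cm}$ for all $q$, $\A$ and $m$, provided that $r\ge4$.}

\medskip
The case $r=m=1$ of Theorem~1 is Dirichlet's theorem. When $\A$ contains all the
reduced classes, Theorem~1 gives $\varphi(q)^{(1-o(1))m}$ recurrent words as
$q\to\infty$, uniformly in $m$, so the predicted exponent is asymptotically
correct. Theorem~2 shows that the sequence $p_n \bmod q$ has positive
topological entropy for every $q$ other than $1,2,3,4,6$.

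\textsc{Shiu} \cite{Shiu} proved that every constant word is recurrent, which is
the case $r=1$, and \textsc{Maynard} \cite{M2} showed that these words occur with
positive density. The closest work to ours is that of \textsc{Lau} \cite{Lau},
who counts recurrent words in all the reduced classes. For squarefree $q$ he
finds $\gg m\varphi(q)^2/(\log m)^{10}$ of them when $\varphi(q)\gg(\log m)^2$,
about $\varphi(q)^{m/\log m}$ when $\varphi(q)\gg m\log m$, and a proportion
depending only on $m$ when $\varphi(q)\gg m^2$. All of these require $q$ to grow
with $m$. For a fixed modulus and long words, the best bound known to us was the
linear one $m\varphi(q)$, which he deduces from Shiu's theorem. The generalized
Riemann hypothesis, of which proofs have recently been announced (see
\cite{Liu}), places a prime in each reduced class below $q^{2+o(1)}$. It is not
known to improve this count, and we do not use it.

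Like Lau, we start from the sieve of Maynard and \textsc{Tao} \cite{M1}, with the
bound for pairs of primes introduced by \textsc{Banks}, \textsc{Freiberg} and
Maynard \cite{BFM}. We do not ask this sieve to control every letter of a
word. We regard it as a channel which deletes and repeats the letters of a word
of our choice, and we show that exponentially many outputs are needed to account
for all the inputs. The argument is simplest when there are many classes, so we
treat that case first (\S~3) and then come down to four classes (\S\S~4, 5). The
property of the sieve on which both cases rest is stated in \S~2 and proved in
\S\S~6--8. The full prediction is not reached; \S~9 says what is missing.

\sect{1}

We count the empty word as recurrent, so that $N(0)=1$. If a recurrent word is
cut in two, both parts are recurrent. Hence $N(m+m')\le N(m)N(m')$, and by
Fekete's lemma $N(m)^{1/m}$ tends to its infimum $\vartheta$. Thus for every
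$\theta>\vartheta$ there is a constant $C_\theta$ such that
\begin{equation}\label{e1}
\vartheta^m\le N(m)\le C_\theta\,\theta^m\qquad(m\ge1),
\end{equation}
and we may take $C_\theta\ge1$. It is therefore enough to bound $\vartheta$ from
below, and for this we may use words as long as we please.

\sect{2}

Write $a^X$ for the letter $a$ repeated $X$ times. All that we need to know about
primes is the following.

\medskip\noindent\textbf{Proposition.} \emph{There is an absolute constant
$\kappa<4$ with this property. Given reduced classes $a_1,\ldots,a_M$ modulo $q$
and a real number $\lambda>0$, there are random integers $X_1,\ldots,X_M\ge0$
such that the word
\[ a_1^{X_1}a_2^{X_2}\ldots a_M^{X_M} \]
is recurrent with probability one, and}
\begin{equation}\label{e2}
\E X_i=\lambda,\qquad \E X_i(X_i-1)\le\kappa\lambda^2,\qquad
\E X_iX_j\le\kappa\lambda^2\quad(i\ne j).
\end{equation}

\medskip
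We call $a_1\ldots a_M$ the \emph{input} and the random word the \emph{output}.
No independence is asserted, and the law of the $X_i$ may depend on the input in
any way.

Take $M=1$ and $\lambda=m$. Then $X_1\ge m$ with positive probability, so $a_1^m$
is recurrent. This recovers Shiu's theorem and shows that $\vartheta\ge1$. In
particular Theorem~1 holds for $r\le3$, where its right side is less than $1$.

\sect{3}

Let $r\ge4$ and $\theta>\vartheta$, and put
\[ \lambda=\frac1{2\log 2r}\le\frac14,\qquad
   \alpha=\log\bigl(r(1-\lambda)\bigr)>0,\qquad \beta=\log\frac\theta\lambda. \]
For a vector $X=(X_1,\ldots,X_M)$ of nonnegative integers, let $n=\sum X_i$ and
let $s$ be the number of its nonzero entries. Since
$s\ge\sum\bigl(X_i-\frac12X_i(X_i-1)\bigr)$, the Proposition gives, for every
input,
\[ \E n=M\lambda,\qquad \E s\ge M(\lambda-2\lambda^2). \]
So to each of the $r^M$ inputs with letters in $\A$ we can attach a vector $X$
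whose output is recurrent and which satisfies
\[ \alpha s-\beta n\ge MV,\qquad\text{where }
   V=\alpha(\lambda-2\lambda^2)-\beta\lambda. \]

Once $X$ is known, the input is determined by the output and by the $M-s$ letters
$a_i$ with $X_i=0$. A given $X$ is therefore attached to at most $N(n)r^{M-s}$
inputs. We multiply this bound by $e^{\alpha s-\beta n-MV}$, which is at least
$1$ for the vectors that occur, and then sum over all vectors. By \eqref{e1},
\[ r^M\le C_\theta\,r^Me^{-MV}\sum_X\lambda^n(1-\lambda)^s
      =C_\theta\,r^Me^{-MV}(1+\lambda)^M. \]
Letting $M\to\infty$ gives $V\le\log(1+\lambda)\le\lambda$, that is,
\[ \log\theta\ge\log\lambda+\alpha-2\lambda\alpha-1. \]
Here $2\lambda\alpha\le2\lambda\log r=1-2\lambda\log2$. Moreover
$\log(1-\lambda)\ge-\frac43\lambda\ge-2\lambda\log2$, because
$\lambda\le\frac14$. Hence $\log\theta\ge\log(\lambda r)-2$, and so
\begin{equation}\label{e3}
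\vartheta\ge\frac{r}{2e^2\log 2r}.
\end{equation}
Since $2e^2<15$, Theorem~1 follows from \eqref{e1}, q.e.d.

\sect{4}

For small $r$ the bound \eqref{e3} says nothing, because a single letter carries
too little information to outweigh the deletions. We shall store the information
in the lengths of runs instead. Periodic words on widely separated scales were
used for problems on subsequences and deletion codes by \textsc{Bukh} and
\textsc{Ma} \cite{BM} and in \cite{GW,GHS}, and the idea is taken from there.

Let $a,b,c',d$ be four distinct classes in $\A$, and apply the Proposition with
$\lambda=1$. Suppose that the input contains $\ell$ consecutive equal letters, and
let $Z$ be the sum of the corresponding $X_i$. By \eqref{e2} we have $\E Z=\ell$
and $\E Z^2\le\kappa\ell^2+\ell$. The Paley--Zygmund inequality gives
\[ \Pr(Z>\varepsilon\ell)\ge\frac{(1-\varepsilon)^2}{\kappa+1/\ell}
   \qquad(0<\varepsilon<1). \]
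Because $\kappa<4$, we can fix absolute constants $\varepsilon,\zeta\in(0,1)$ and
$\ell_0$ such that the right side is at least $\frac14+\zeta$ for all
$\ell\ge\ell_0$. Put $K=12/\zeta$.

A \emph{round of scale} $\ell\ge\ell_0$ is a part $a^\ell b^\ell c'^{\,\ell}d^\ell$ of the
input. It produces four runs, possibly empty, in the output. Call the round
\emph{good} if at least two of these runs are longer than $\varepsilon\ell$ and
the total length of the four is at most $K\ell$. Let $Y$ be the number of runs
longer than $\varepsilon\ell$. Then
\[ 1+4\zeta\le\E Y\le1+3\Pr(Y\ge2). \]
By Markov's inequality the total length exceeds $K\ell$ with probability at most
$4/K=\zeta/3$. Consequently
\begin{equation}\label{e4}
\Pr(\text{a given round is good})\ge\zeta.
\end{equation}

A good round leaves a trace of its scale which can be read from the output alone.
Fix an integer $D>\max(\ell_0,4K/\varepsilon)$. For a position in a word, let
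$\rho$ be its distance from the nearest position that carries a different letter
($\rho=\infty$ if there is none). Say that the position has \emph{type} $j\ge1$ if
\[ \tfrac14\varepsilon D^j\le\rho\le KD^j. \]
These intervals are disjoint, so a position has at most one type.

Consider a good round of scale $\ell=D^j$, and one of its runs of length
$Z>\varepsilon\ell$. At least $Z/2$ positions of this run are at distance at least
$Z/4$ from everything outside it. Each of them is also within $K\ell$ of a
different letter produced by the same round. Hence \emph{a good round of scale
$D^j$ produces at least $\frac12\varepsilon D^j$ positions of type $j$.}

\sect{5}

Let $J$ be an integer to be fixed presently, and put $L=D^J$. To each
\emph{message} $(j_1,\ldots,j_M)\in\{1,\ldots,J\}^M$ we assign an input made of
$M$ segments. The $i$-th segment consists of $L/D^{j_i}$ rounds of scale
$D^{j_i}$, and so has $4L$ letters. Write the output as $u=u_1\ldots u_M$, where
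$u_i$ comes from the $i$-th segment. Let $n$ be the length of $u$, and let
$T_i\in[0,1]$ be the proportion of good rounds in the $i$-th segment.

We have $\E n=4LM$, and $\E T_i\ge\zeta$ by \eqref{e4}. So for each message we can
select an outcome in which $u$ is recurrent and
\[ \sum_{i=1}^MT_i-\frac{\zeta n}{8L}\ge\frac{\zeta M}2. \]
For this outcome $n\le8LM/\zeta$, and at least $\zeta M/4$ indices satisfy
$T_i\ge\zeta/4$. Call these indices \emph{legible}. By \S~4, if $i$ is legible,
then at least $\xi L$ positions of $u$ of type $j_i$ lie in $u_i$, where
$\xi=\varepsilon\zeta/8$.

We now bound the number of messages for which a given word $u$ has been selected.
Cut $u$ into consecutive pieces of $L$ letters, the last possibly shorter. There
are at most $R=\lfloor9M/\zeta\rfloor$ pieces. Let $c_i$ be the number of the
piece in which $u_1\ldots u_i$ ends, with $c_i=1$ if this word is empty, and put
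$c_0=1$. Since $c_0\le c_1\le\cdots\le c_M\le R$, there are at most $2^{R+M}$
possibilities for this sequence. There are at most $2^M$ possibilities for the set
of legible indices. Fix both.

The word $u_i$ lies within the pieces numbered from $c_{i-1}$ to $c_i$. Their
number is $m_i=c_i-c_{i-1}+1$, and $\sum m_i\le R+M$. These pieces contain at most
$m_iL$ positions, so at most $m_i/\xi\le2^{m_i}/\xi$ types occur $\xi L$ times or
more in them. If $i$ is legible, $j_i$ must be one of these types. For each other
index there are at most $J$ choices of $j_i$. The number of messages belonging to
$u$ is therefore at most
\[ 2^{R+M}\cdot2^M\cdot2^{R+M}\xi^{-M}\cdot J^{(1-\zeta/4)M}
   \le C^MJ^{(1-\zeta/4)M},\qquad C=\frac{2^{3+18/\zeta}}{\xi}. \]

The constant $C$ does not depend on $J$, so we may fix $J$ with
$J^{\zeta/4}\ge2C$. The $J^M$ messages then yield at least $2^M$ different
recurrent words of length at most $8LM/\zeta$. Comparing with \eqref{e1} and
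letting $M\to\infty$, we obtain
\begin{equation}\label{e5}
\vartheta\ge2^{\zeta/(8L)}>1.
\end{equation}
The middle term is an absolute constant. Using \eqref{e3} for large $r$ and
\eqref{e5} for the remaining $r\ge4$, we get $\vartheta\ge r^c$ with an absolute
$c>0$. This is Theorem~2, q.e.d.

\sect{6}

It remains to prove the Proposition, and we collect here the three known results
that are needed. From now on $x\to\infty$ while the other parameters are fixed. Put
\[ w=\log\log\log x,\qquad W=q\prod_{p\le w}p,\qquad
   B=\frac{\varphi(W)}W\log x,\qquad \log_xd=\frac{\log d}{\log x}. \]
For a smooth compactly supported function $f$ on $[0,\infty)$, write
\[ \Lambda_f(m)=\sum_{d\mid m}\mu(d)f(\log_xd). \]
Finally let $\Delta(y;d,a)=\pi(y;d,a)-\pi(y)/\varphi(d)$.

\medskip
I. (\cite[Lemma 4.1]{Pol}.) For smooth compactly supported functions
$f_l,\tilde f_l$,
\[ \sum\ \prod_{l=1}^k
   \frac{\mu(d_l)\mu(d_l')f_l(\log_xd_l)\tilde f_l(\log_xd_l')}{[d_l,d_l']}
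   =B^{-k}\Bigl(\prod_{l=1}^k\int_0^\infty f_l'\tilde f_l'\,dt+o(1)\Bigr), \]
the sum being over the $d_l,d_l'$ for which
$[d_1,d_1'],\ldots,[d_k,d_k'],W$ are pairwise coprime. The same holds with the
denominators $\varphi([d_l,d_l'])$. The proof is by Fourier inversion, and its
error term depends on the functions only through bounds for their supports and
derivatives. The formula is therefore uniform over the translates
$t\mapsto f(t+u)$, $0\le u\le1$, of a fixed function.

\medskip
II. (Bombieri--Vinogradov.) For fixed $\tau>0$ and $A$,
\[ \sum_{d\le y^{1/2-\tau}}\ \max_{(a,d)=1}|\Delta(y;d,a)|\ll\frac y{(\log y)^A}. \]

\medskip
III. (Maynard \cite[Theorem 1.2]{M3}.) Let $0<\tau<1/1000$ and
$Q_1Q_2Q_3=y^{1/2+\tau}$, where
\[ y^{40\tau}<Q_2<y^{1/20-7\tau},\qquad
   \frac{y^{1/10+12\tau}}{Q_2}<Q_3<\frac{y^{1/10-4\tau}}{Q_2^{3/5}}. \]
Then, for fixed $A$,
\[ \sum_{q_1\le Q_1}\sum_{q_2\le Q_2}\ \max_{(b,q_1q_2)=1}\ \sum_{q_3\le Q_3}\
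   \max_{\substack{(a,q_1q_2q_3)=1\\a\equiv b\ (q_1q_2)}}
   |\Delta(y;q_1q_2q_3,a)|\ll\frac y{(\log y)^A}. \]
We shall take $\eta=10^{-4}$, $\tau=5\eta$ and
\begin{equation}\label{e6}
Q_1=y^{0.39+3\eta},\qquad Q_2=y^{0.04+\eta},\qquad Q_3=y^{0.07+\eta},
\end{equation}
which satisfy these conditions.

\medskip
By the Cauchy--Schwarz inequality and the trivial bound for $\Delta$, both II and
III remain true when the terms are weighted by a fixed power of the number of
divisors of $d$ and of $q_1q_2$ respectively. We use this without further mention.

\sect{7}

Let $a_1,\ldots,a_M$ and $\lambda$ be given. Let $\delta\in(0,\eta/4)$ be an absolute
constant, which will be fixed in \S~8. Let $S$ be a large integer.

Choose a smooth function $\psi\ge0$, supported in $[\frac14,1]$, with
$\sum_{s\in\mathbb Z}\psi(2^st)=1$ for $t>0$. Fix $s_0$ with $2^{-s_0}\le\delta/8$.
For $s_0<s\le s_0+S$ put
\[ g_s(t)=\frac{\psi(2^st)}t,\qquad f_s(t)=\int_t^\infty g_s(u)\,du,
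   \qquad\text{and let}\quad g=\sum_sg_s. \]
Then $tg(t)\le1$, $\int g=S\log2$ and $\int g^2\gg2^S$. Hence
\[ \varpi=\Bigl(\int g\Bigr)^2\Big/\int g^2 \]
tends to $0$ as $S\to\infty$. Put $v=\lfloor\lambda/\varpi\rfloor$ and $k=Mv$.

Choose positive integers $h_1<\cdots<h_k$ and divide them, in order, into $M$
groups of $v$. We require that those of the $i$-th group be $\equiv a_i\pmod q$,
and that all be $\equiv1$ modulo each prime $p\le k$ not dividing $q$. The $h_l$
then miss some class modulo every prime.

As in \cite{BFT}, give each integer $h\in[h_1,h_k]$ other than the $h_l$ its own
prime $p(h)>\max(h_k,q)$. For large $x$ the Chinese remainder theorem provides a
class $b$ modulo $W$ with
\[ b\equiv0\pmod q,\qquad b\equiv-h\pmod{p(h)}\ \text{ for all such }h,\qquad
   (b+h_l,W)=1\ \text{ for all }l. \]
All sums over $n$ below run over $x<n\le2x$ with $n\equiv b\pmod W$. For such $n$,
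every prime in $[n+h_1,n+h_k]$ is one of the $n+h_l$. If $X_i(n)$ denotes the
number of primes $n+h_l$ with $h_l$ in the $i$-th group, then \emph{the consecutive
primes of this interval spell the word} $a_1^{X_1(n)}\ldots a_M^{X_M(n)}$.

Let $\mathcal S$ be the set of $(s_1,\ldots,s_k)$ with $s_0<s_l\le s_0+S$ and
$\sum_l2^{-s_l}\le\delta$. Define
\[ \nu(n)=\Bigl(\sum_{\mathcal S}\prod_{l=1}^k\Lambda_{f_{s_l}}(n+h_l)\Bigr)^2,
   \qquad F(t_1,\ldots,t_k)=\sum_{\mathcal S}\prod_{l=1}^kg_{s_l}(t_l). \]
The function $F$ is symmetric. Put $U=x/(WB^k)$ and
\begin{gather*}
I_0=\int F^2,\qquad I_1=\int\Bigl(\int F\,dt_1\Bigr)^2dt_2\cdots dt_k,\\
I_2=\int\Bigl(\iint F\,dt_1dt_2\Bigr)^2dt_3\cdots dt_k.
\end{gather*}
We claim that, for $i\ne j$,
\begin{align}
\sum_n\nu(n)&=(I_0+o(1))U,\label{e7}\\
\sum_{n+h_i\text{ prime}}\nu(n)&=(I_1+o(1))U,\label{e8}\\
\sum_{n+h_i,\ n+h_j\text{ prime}}\nu(n)&\le(\kappa I_2+o(1))U.\label{e9}
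\end{align}

Expand the square in $\nu$. The conditions $[d_l,d_l']\mid n+h_l$ can hold together
only if these moduli and $W$ are pairwise coprime, because $w>h_k$. The product of
the $[d_l,d_l']$ is at most $x^{2\delta}$. The number of solutions $n$ is
$x/(W\prod[d_l,d_l'])+O(1)$, so I gives \eqref{e7}.

If $n+h_i$ is prime, then $\Lambda_{f_s}(n+h_i)=f_s(0)=\int g_s$. The conditions with
$l\ne i$ place this prime in one reduced class modulo
$W\prod_{l\ne i}[d_l,d_l']$. By II we may replace the number of such primes by its
expected value. We then apply I in $k-1$ variables and use
$\varphi(W)\log x=WB$. This gives \eqref{e8}. The proof of \eqref{e9} is given in
\S~8, and we assume it for the moment.

We next estimate the integrals as $S\to\infty$. Put $I=(\int g^2)^k$. We have
$0\le F\le\prod g(t_l)$, with equality on the right when $\sum t_l\le\delta/4$.
Regard the $t_l$ as independent random variables with density $g^2/\int g^2$. Each
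is at most $\delta/8$, and the mean of their sum is
\[ \frac{k\int tg^2}{\int g^2}\le\frac{k\varpi}{\int g}\le\frac{M\lambda}{S\log2}. \]
So the sum of all, or of all but one, of the $t_l$ is at most $\delta/8$ with
probability tending to $1$. It follows that
\begin{equation}\label{e10}
I_0\sim I,\qquad I_1\sim\varpi I,\qquad I_2\le\varpi^2I,\qquad v\varpi\to\lambda.
\end{equation}

Now fix a large $S$, and choose $n$ at random with probability proportional to
$\nu(n)$. The vector $(X_1(n),\ldots,X_M(n))$ lies in a fixed finite set, so its law
converges along some sequence $x\to\infty$. Every vector of positive limiting
probability occurs for arbitrarily large $n$, and so gives a recurrent word. By
\eqref{e7}--\eqref{e9}, in this limit law $\E X_i=vI_1/I_0$, while the second
moments appearing in \eqref{e2} are at most $\kappa v^2I_2/I_0$.

Finally let $S\to\infty$. By \eqref{e10} these two quantities are $\lambda+o(1)$ and
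at most $\kappa\lambda^2+o(1)$. Since the second moments are bounded, the laws have
a convergent subsequence, along which the first moments converge. Fatou's lemma
preserves the bounds for the second moments. A vector of positive probability in
the limit already had positive probability for some $S$, so its word is recurrent.
This proves the Proposition, subject to \eqref{e9}.

\sect{8}

With the constant $4+O(\delta)$, an estimate of the form \eqref{e9} is due to Banks,
Freiberg and Maynard \cite{BFM}. \textsc{Merikoski} \cite{Mer} lowered the constant
to $3.99+O(\delta)$ by Chen's sieve. Both work in progressions to a squarefree
modulus. Since our $q$ is arbitrary and any gain over $4$ is enough, we give a
direct proof by perturbing Selberg's weight.

Let $\nu_{ij}(n)\ge0$ be obtained from $\nu(n)$ by replacing the factors with $l=i$
and $l=j$ by $f_{s_i}(0)$ and $f_{s_j}(0)$. It equals $\nu(n)$ when $n+h_i$ and
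$n+h_j$ are both prime. For a function $Y$ on the integers, put
\[ \Sigma(Y)=\sum_{n+h_i\text{ prime}}\nu_{ij}(n)\,Y(n+h_j). \]
The left side of \eqref{e9} is at most $\Sigma(Y)$ whenever $Y\ge0$ and $Y\ge1$ at the
primes of $(x,3x]$.

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on
$[0,\frac14-3\delta]$ and to $0$ beyond $\frac14-2\delta$. Put $\gamma=1/\int\chi$ and
$G(t)=\gamma\int_t^\infty\chi$. Then
\[ G(0)=1,\qquad \int G'^2\le\gamma,\qquad 4\le\gamma\le\frac4{1-12\delta}. \]
Fix also a smooth function $H$, supported in $[0,\eta]$, with $H(0)=1$, and put
$A=\int H'^2$.

Let $P$ run over the products $\ell_1\ell_2\ell_3$ of primes with
\[ \log_x\ell_1\in(0.04,0.04+\eta],\quad \log_x\ell_2\in(0.07,0.07+\eta],\quad
   \log_x\ell_3\in(0.14,0.14+\eta]. \]
By Mertens' theorem, $\sum1/\varphi(P)$ tends to an absolute constant $\sigma>0$. Let
$\Omega(m)$ be the number of these $P$ that divide $m$. It vanishes at primes. For
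$m\le3x$ it is at most $C_0=25^3$, since $m$ has at most $25$ prime factors above
$x^{0.04}$. For any $z>0$ we may therefore take
$Y=(\Lambda_G-z\Omega\Lambda_H)^2$, and on $(x,3x]$ we have
\begin{equation}\label{e11}
Y\le\Lambda_G^2-2z\,\Omega\Lambda_G\Lambda_H+z^2C_0\,\Omega\Lambda_H^2.
\end{equation}

We evaluate the three terms as we did \eqref{e8}. In $\Sigma(\Lambda_G^2)$ the moduli
are at most $Wx^{1/2-2\delta}$, so I and II give
\[ \Sigma(\Lambda_G^2)=\Bigl(I_2\int G'^2+o(1)\Bigr)U. \]
In $\Sigma(\Omega\Lambda_H^2)$ the moduli are at most $x^{0.3}$. Each $P$ contributes a
factor $1/\varphi(P)$ to the main term, and requires the other moduli to be coprime
to $P$. That requirement can be dropped with a negligible error, here and below,
because the prime factors of $P$ exceed $x^{0.04}$. Hence
\[ \Sigma(\Omega\Lambda_H^2)=(\sigma AI_2+o(1))U. \]

For the middle term, observe that if $P\mid m$, then
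\[ \Lambda_G(m)=\sum_{\substack{d\mid m\\(d,P)=1}}\mu(d)G_P(\log_xd),\qquad
   G_P(t)=\sum_{f\mid P}\mu(f)G(t+\log_xf). \]
After expanding, we have to count primes $n+h_i$ in reduced classes to the moduli
\[ WP\,[d,d']\prod_{l\ne i,j}[d_l,d_l'],\qquad d\le x^{1/4},\quad d'\le x^\eta. \]
These may exceed $x^{1/2}$. Write such a modulus as $q_1q_2q_3$ with $q_2=\ell_1$ and
$q_3=\ell_2$. Then
\[ q_1\le Wx^{0.14+\eta}x^{1/4+\eta}x^{2\delta}\le x^{0.39+3\eta}, \]
so the three factors lie in the ranges \eqref{e6}, for $y=x+h_i$ and for $y=2x+h_i$.
The class of $n+h_i$ modulo $q_1q_2$ is determined by $b$ and by saying which
$n+h_l$ is divisible by each prime factor of $q_1q_2$ exceeding $w$. It does not
depend on $q_3$. For given $q_1,q_2$, the number of these classes, and of the choices
of $\ell_3,d,d',d_l,d_l'$, is bounded by a fixed power of the number of divisors of
$q_1q_2$. So III shows that the total error is $o(U)$. Applying I to the main term,
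uniformly in $P$, we find
\[ \Sigma(\Omega\Lambda_G\Lambda_H)
   =\Bigl(I_2\sum_P\frac1{\varphi(P)}\int_0^\eta G_P'H'\,dt+o(1)\Bigr)U. \]

Let $0\le t\le\eta$. For a proper divisor $f$ of $P$ we have
$t+\log_xf\le0.21+3\eta$, and there $G'=-\gamma$. For $f=P$ we have
$t+\log_xf>\frac14$, and there $G'=0$. The sum of $\mu(f)$ over the proper divisors
of $P$ is $1$. Hence $G_P'=-\gamma$ on $[0,\eta]$, the integral equals $\gamma$, and
\[ \Sigma(\Omega\Lambda_G\Lambda_H)=(\sigma\gamma I_2+o(1))U. \]

Insert these three evaluations in \eqref{e11}, use $\gamma\ge4$ in the middle term,
and take $z=4/(C_0A)$. We obtain \eqref{e9} with
\[ \kappa=\frac4{1-12\delta}-\frac{16\sigma}{C_0A}. \]
The subtracted quantity is a positive absolute constant which does not depend on
$\delta$. Fixing $\delta$ small enough makes $\kappa<4$. This completes the proof of
the Proposition, and with it the proofs of both theorems, q.e.d.

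\sect{9}

Each word furnished by \S~7 is realized infinitely often by primes $n+h_l$ with a
fixed set of shifts. Both theorems therefore remain true, with the same proofs, if a
word is counted only when it recurs within intervals of bounded length.

The equality $N(m)=r^m$ remains open. We have not removed the factor $15\log2r$ from
Theorem~1, and we obtain no exponential bound for two or three classes. In particular
the moduli $3$, $4$ and $6$ are left out. Two examples show that the Proposition alone
can give neither the equality nor these missing cases.

First, choose one class of $\A$ uniformly at random. Let the $X_i$ be independent
Poisson variables of mean $r\lambda$ at the letters belonging to that class, and zero
elsewhere. Then \eqref{e2} holds with $\kappa=r$, although every output is a constant
word. So the condition $r>\kappa$, which was used in \S~4, cannot be weakened.

Second, fix two classes and suppress one of them, chosen by the toss of a coin. Let
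the $X_i$ be independent Poisson variables, of mean $2\lambda$ at the letters of the
other class and of mean $\lambda$ at the letters of all remaining classes. Then
\eqref{e2} holds with $\kappa=2$, although no output contains both of the fixed
classes. To force a prescribed nonconstant word by this route one would thus need
$\kappa<2$, which lies beyond the parity barrier of the sieve.

\end{document}
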